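\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bi}{{\overline\imath}}
\newcommand{\bj}{{\overline\jmath}}
\newcommand{\bq}{{\overline q}}
\newcommand{\bh}{{\overline h}}
\newcommand{\bw}{{\overline w}}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tm}{\mathsf m}
\newcommand{\tp}{\mathsf p}
\newcommand{\one}{\mathbf 1}
\newcommand{\dimh}{\dim_H}
\newcommand{\dimb}{\overline{\dim}_B}
\DeclareMathOperator{\diag}{diag}

\title{Dimension of non-conformal repellers with arbitrarily small holes}
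\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a repeller of a smooth expanding map, and let $\Lambda_U$ be the set of points whose orbit stays out of a hole $U$. For conformal repellers and for generic self-affine sets, the dimension of $\Lambda_U$ tends to that of $\Lambda$ as the hole shrinks. We show that in general this can fail, for all holes at once. For every $d\ge3$ we construct a $C^\infty$ repeller in $\R^d$, conjugate to a full shift, in which every hole lowers the Hausdorff dimension by at least a fixed amount. Thus the points with non-dense orbit need not have full dimension. In the class $C^r$, for any finite $r$, the repeller can have dimension at least $d-2$ while every survivor set has dimension below a prescribed $\epsilon>0$. We also obtain a countably generated self-affine set whose dimension is not approximated by its finite subsystems. In contrast, non-dense orbits have full dimension in every finitely generated self-affine set with commuting linear parts.
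\end{abstract}

\maketitle

\section{Introduction}

How much of a chaotic system is left after a small hole has been cut in it? Pianigiani and Yorke \cite{PY} asked this in terms of measure. The geometric version concerns a map $T:\Lambda\to\Lambda$, a non-empty open set $U\subset\Lambda$, and the dimension of the survivor set
\[
\Lambda_U=\{x\in\Lambda\mid T^n(x)\notin U\text{ for all }n\ge0\}.
\]
The expected answer is that a small hole costs little. For conformal repellers, Ferguson and Pollicott \cite{FP} found that the deficit $\dim\Lambda-\dim\Lambda_U$ is asymptotically proportional to the measure of the hole. Ferguson, Jordan and Rams \cite{FJR} studied the deficit on Bedford--McMullen carpets. Koivusalo and Rams \cite{KR} determined its asymptotics for self-affine sets with generic translations, when the matrices are diagonal or satisfy a Gibbs condition.

Underneath these results lies the qualitative statement that the deficit can be made arbitrarily small. Equivalently, the points with non-dense orbit have full Hausdorff dimension. For the Gauss map this goes back to Jarn\'ik's theorem on badly approximable numbers. Urba\'nski \cite{U} proved it for expanding maps and transitive Anosov diffeomorphisms of compact manifolds, and Chung \cite{Ch} for basic sets on surfaces. Dolgopyat \cite{Do} and Campos and Gelfert \cite{CG} allowed larger sets to be avoided in conformal settings. Qu and Wang \cite{QW} asked about the non-conformal case and treated average conformal repellers. For general $C^{1+\gamma}$ repellers, Qu \cite{Qu} proved the statement with the Hausdorff dimension replaced by the Carath\'eodory singular dimension, which is the zero of the singular value pressure.

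We show that for the Hausdorff dimension the statement is false. Theorem \ref{thm:smooth} gives a $C^\infty$ repeller in $\R^3$ in which every hole, whatever its size and position, costs a definite amount of dimension. Theorem \ref{thm:finite} shows that in finite smoothness every hole can cost almost all of it. In both examples the derivative on the repeller is that of a diagonal affine system, so the pressure does not see the effect. Theorem \ref{thm:countable} transfers the phenomenon to affine systems with countably many maps, and Theorem \ref{thm:commuting} shows that it does not occur for finitely many affine maps with commuting linear parts.

Two earlier constructions are close to the proof of Theorem \ref{thm:smooth}. From the dimension gap of Das and Simmons \cite{DS} we take the idea of letting digit frequencies vary periodically in logarithmic time, with three directions out of phase. In Banaji's self-affine set without box dimension \cite{Ba}, surplus digits either collide or become visible at much finer scales, according to the arithmetic of a translation. We use the same alternative, but here the orbit decides which case occurs. By Theorem \ref{thm:commuting}, both of those examples do have non-dense orbits of full dimension. The new ingredients are a smooth perturbation that lets a dense orbit read the time, and a way of making all other orbits pay for any departure from constant frequencies.

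\section{Problem set-up and notation}\label{sec:setup}

Let $I$ be a finite alphabet with at least two letters, let $\Sigma=I^\N$, and let $\sigma$ be the left shift. For $\bi=i_1i_2\ldots$ write $\bi|_n=i_1\ldots i_n$. Maps and matrices indexed by words are compositions and products, as in $f_{\bi|_n}=f_{i_1}\circ\dots\circ f_{i_n}$. A system of contractions $\{f_i\}_{i\in I}$ has the natural projection $\pi(\bi)=\lim_n f_{\bi|_n}(0)$ and the attractor $\Lambda=\pi(\Sigma)$. For a finite word $\bq$, let $\Sigma_\bq$ be the set of sequences that do not contain $\bq$, and put $\Lambda_\bq=\pi(\Sigma_\bq)$.

We call $\Lambda$ a \emph{$C^r$ Cantor repeller} if the $f_i$ are $C^r$ diffeomorphisms of $\R^d$ with $\|Df_i\|<\frac12$ that map some closed box onto pairwise disjoint subsets of its interior. The inverse branches then define an expanding map $T$ near $\Lambda$. The set $\Lambda$ is a locally maximal invariant set of $T$, and $\pi$ conjugates $\sigma$ to $T|_\Lambda$. We say that the repeller is \emph{diagonal} if each $Df_i$ is equal on $\Lambda$ to a constant diagonal matrix.

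A \emph{hole} is a non-empty relatively open set $U\subset\Lambda$. Every hole contains the projection of a cylinder, so $\Lambda_U\subset\Lambda_\bq$ for some word $\bq$. The points with non-dense forward orbit form the countable union $\bigcup_\bq\Lambda_\bq$.

We write $\dimh$ and $\dimb$ for the Hausdorff and the upper box dimension. Our main results are the following.

\begin{theorem}\label{thm:smooth}
For every $d\ge3$ there are a diagonal $C^\infty$ Cantor repeller $\Lambda\subset\R^d$ and a number $s<\dimh\Lambda$ such that
\[
\dimh\Lambda_U\le s\quad\text{for every hole }U.
\]
In particular, the points with non-dense orbit have Hausdorff dimension at most $s$. If $d\ge4$, we can also have $\dimb\Lambda_U\le s$ for every hole.
\end{theorem}

\begin{theorem}\label{thm:finite}
Let $d\ge3$, $r\in\N$ and $\epsilon>0$. There is a diagonal $C^r$ Cantor repeller $\Lambda\subset\R^d$, with the same matrix for all the maps, such that
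\[
\dimh\Lambda\ge d-2\qquad\text{and}\qquad\dimb\Lambda_U<\epsilon\quad\text{for every hole }U.
\]
\end{theorem}

The limit set of a countable system of contractions is the image of its natural projection. For conformal systems with the open set condition, its dimension is the supremum of the dimensions of the finite subsystems \cite{MU}. K\"aenm\"aki and Morris \cite{KM} proved this for several classes of affine systems. Whether it can fail for an affine system is left undecided in \cite[Section 1.4]{KM}.

\begin{theorem}\label{thm:countable}
There is a countable family of invertible affine maps of $\R^3$, with diagonal linear parts of norm less than $\frac12$, which map a closed box onto pairwise disjoint subsets of itself, and whose limit set $X$ satisfies
\[
\dimh X>\sup\{\dimh X_J\mid J\text{ is a finite subfamily}\}.
\]
Here $X_J$ is the attractor of $J$.
\end{theorem}

The last theorem is an elementary positive result. It needs neither separation nor generic translations.

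\begin{theorem}\label{thm:commuting}
Let $\Lambda$ be the attractor of finitely many affine maps $A_i+v_i$ of $\R^d$, where the $A_i$ commute and $\|A_i\|<1$. There is $C>0$ such that if $\bq$ is a word of length $q\ge10$ in which no letter occurs more than $q/10$ times in a row, then
\[
\dimh\Lambda-\dimh\Lambda_\bq\le C\,\frac{\log q}{q}.
\]
In particular, $\dimh\bigcup_\bq\Lambda_\bq=\dimh\Lambda$.
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] Every proper closed invariant subset of $\Lambda$ lies in a survivor set. So in Theorems \ref{thm:smooth} and \ref{thm:finite} the dimension of $\Lambda$ cannot be approximated by that of any proper subsystems.
\item[(2)] The same examples show that the theorem of \cite{Ch} does not extend to horseshoes in dimension $4$ or more. Let $\psi_i$ be similarities of the line that generate a strongly separated Cantor set $K$ of small dimension, and consider $(x,y)\mapsto(f_i^{-1}(x),\psi_i(y))$ near $f_i(\Lambda)\times K$. This has the horseshoe $\Lambda\times K$, and its non-dense forward orbits lie in $\bigcup_\bq\Lambda_\bq\times K$.
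\item[(3)] The examples are not generic, and the gap that we obtain in Theorem \ref{thm:smooth} is very small. We do not know whether a gap can occur for real analytic repellers, or for finitely many affine maps with non-commuting linear parts.
\end{itemize}
\end{remark}

\section{Clocks and other facts}\label{sec:facts}

We use two standard facts \cite{F}. The first is the mass distribution principle: if a probability measure on $Z$ gives each ball of radius $\rho$ mass $O(\rho^s)$, then $\dimh Z\ge s$. The second is the inequality $\dimh(Z\times Z')\le\dimh Z+\dimb Z'$.

We begin by describing how a sequence can display the time. Fix two distinct letters $*$ and $\circ$ of $I$, the first of which we call the \emph{star}. Fix also $\bw\in\Sigma$ containing every finite word. The $k$-th \emph{header} is the word
\[
\bh_k=\underbrace{*\cdots*}_{k}\;\circ\;\bw|_k\;*,
\]
of length $2k+2$. Cut $\N=\{1,2,\dots\}$ into consecutive intervals $F_1,H_1,F_2,H_2,\dots$ with $\#F_k=k^2$ and $\#H_k=2k+2$. The set $F=\bigcup_kF_k$ has density one. For $j\in F_k$ put $\ell_j=\max H_k-j+1$, so that $\ell_j=O(j^{2/3})$.

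Let $j\in F_k$. We say that $\bi$ \emph{shows the time $j$} if it begins with exactly $\max F_k-j+1$ non-stars, followed by exactly $k$ stars. We say that $\bi$ \emph{certifies the time $j$} if, in addition, these stars are the beginning of a copy of $\bh_k$. Let $C_j$ be the set of sequences that certify $j$. The \emph{position} $n$ of $\bi$ shows, or certifies, the time $j$ if $\sigma^{n-1}\bi$ does.

A position shows at most one time. Whether $\bi$ shows $j$ depends only on which of its first $\ell_j$ letters are stars. Whether it certifies $j$ depends only on its first $\ell_j$ letters.

Let $\Omega_0$ be the set of sequences that have no stars on $F$ and carry $\bh_k$ on $H_k$ for every $k$.

\begin{lemma}\label{lem:clock}
\begin{itemize}
\item[a)] For every word $\bq$ there is $j_0$ such that no position of a sequence in $\Sigma_\bq$ certifies a time larger than $j_0$.
\item[b)] If $\bi\in\Omega_0$, then each position $j\in F$ certifies the time $j$. The other certifying positions, and their times, are the same for all $\bi\in\Omega_0$.
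\end{itemize}
\end{lemma}

\begin{proof}
For a), note that all but finitely many headers contain $\bq$.

The first claim of b) is the definition. All sequences in $\Omega_0$ have their stars in the same places, so they show the same times. Suppose that a position in $H_k$ shows a time in $F_{k'}$. The header $\bh_k$ ends with a star and $F_{k+1}$ has no stars. Hence the relevant run of $k'$ stars lies within the last $k+1$ letters of $\bh_k$, and $k'\le k+1$. The word of length $2k'+2$ that starts with this run ends at most $k+3\le\#F_{k+1}$ places after $H_k$. If it ends in $H_k$, it does not depend on $\bi$. If it ends in $F_{k+1}$, its last letter is not a star, so it is not $\bh_{k'}$.
\end{proof}

Next we turn functions on $\Sigma$ into smooth maps.

\begin{lemma}\label{lem:bump}
Let $g_i(z)=\lambda_iz+t_i$, with $\lambda_i\ge\lambda>0$, map $[0,1]$ onto pairwise disjoint subintervals of $(0,1)$, and let $\zeta$ be the natural projection. Suppose that $\phi:\Sigma\to\R^{d'}$ depends only on the first $\ell$ letters. Then there is a $C^\infty$ function $\hat\phi$, supported in $[0,1]$ and locally constant near $\zeta(\Sigma)$, such that $\hat\phi\circ\zeta=\phi$ and
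\[
\|\hat\phi\|_{C^r}\le c_r\lambda^{-r\ell}\max|\phi|\quad\text{for all }r.
\]
The constants $c_r$ do not depend on $\phi$ or $\ell$.
\end{lemma}

\begin{proof}
Take a $C^\infty$ function $\psi$ supported in $(0,1)$ and equal to $1$ near $\bigcup_ig_i[0,1]$. Put $\hat\phi=\sum_{u\in I^\ell}\phi(u)\,\psi\circ g_u^{-1}$. The summands have disjoint supports.
\end{proof}

\begin{lemma}\label{lem:skew}
Let $g_i$ be affine maps of $\R^{d-d'}$ that take the unit cube to pairwise disjoint subsets of its interior, with natural projection $\zeta$. Suppose that their linear parts, and also the $d'\times d'$ matrices $A_i$, are invertible and diagonal, with norm at most $\frac14$. Let $V:\Sigma\to\R^{d'}$. Suppose that for each $i$ there is a compactly supported $C^r$ function $V^i$, where $1\le r\le\infty$, with
\[
V^i(\zeta(\bj))=V(i\bj)\quad\text{and}\quad DV^i(\zeta(\bj))=0\qquad\text{for all }\bj\in\Sigma.
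\]
Then, up to a linear change of coordinates,
\begin{equation}\label{eq:pi}
\pi(\bi)=\Big(\sum_{n\ge1}A_{\bi|_{n-1}}V(\sigma^{n-1}\bi),\ \zeta(\bi)\Big)
\end{equation}
is the natural projection of a diagonal $C^r$ Cantor repeller in $\R^d$.
\end{lemma}

\begin{proof}
Put $f_i(x,y)=(A_ix+\epsilon V^i(y),g_i(y))$. For small $\epsilon>0$ these maps define a diagonal Cantor repeller, with the box $[-1,1]^{d'}\times[0,1]^{d-d'}$. Its natural projection is \eqref{eq:pi} with the first component multiplied by $\epsilon$.
\end{proof}

The change of coordinates has no effect on dimensions, and we will ignore it.

\section{Infinitely smooth maps}\label{sec:smooth}

In this section we prove Theorem \ref{thm:smooth}. It suffices to take $d\in\{3,4\}$, since further coordinates can be added and contracted towards $0$. We call the coordinates $c=1,\dots,d-1$ \emph{horizontal} and the last one \emph{vertical}.

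The proof rests on the following picture. A horizontal coordinate is a row of ever finer slots for digits. Each letter uses up some slots by contracting, and brings some digits to be written. There are six types of letters, each writing in its own channel. On a survivor set a digit can be postponed only by a bounded number of slots. The six channels can then all be filled only if the types are evenly mixed, up to a tolerance $\delta$, in most long windows. This keeps the dimension at most $O(\delta^2)$ above a base value. A sequence that certifies the time can postpone its digits by an amount proportional to the time, so it only has to balance the \emph{cumulative} frequencies of the types. It can use the types in long blocks, and this gains an amount of order $\delta$.

We first prove these two estimates for frequencies alone. Fix
\[
\delta=10^{-4},\qquad\kappa=1/250,
\]
and let $L\ge32$ be a power of $2$, to be chosen later. The six \emph{types} are $\tm_c$ and $\tp_c$, where $c\in\{1,2,3\}$ is read modulo $3$. We also number them $1,\dots,6$. For a type $a$ put
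\[
\rho_c(a)=1+12\cdot\one_{a=\tm_c},\qquad\gamma_c(a)=\one_{a=\tp_{c-1}}-\one_{a=\tp_c}.
\]
Extend these linearly to the simplex $\Delta$ of probability vectors on the types, and note that $\sum_c\gamma_c=0$. For $p\in\Delta$ let
\[
\nu(p)=1-6\min_ap_a,\qquad e(p)=\max\{\nu(p)-3\delta,\,0\}.
\]
Then $p=(1-\nu)p^0+\nu p'$, where $p^0$ is the uniform vector and $p'\in\Delta$. As $\rho_c(p^0)=3$ and $\gamma_c(p^0)=0$, we get
\begin{equation}\label{eq:nu}
|\rho_c(p)-3|\le10\nu,\qquad\sum_c|\gamma_c(p)|\le2\nu,\qquad\nu\le3\delta+e.
\end{equation}
Moreover, $\rho_c(p)\ge3(1-\nu)+\nu$, while $18(1+\delta)\min_ap_a\le3(1-\nu)+3\delta$. Hence
\begin{equation}\label{eq:waste}
\sum_a\min\{18(1+\delta)p_a,\ \rho_c(p)\}\le6\rho_c(p)-e(p).
\end{equation}

A \emph{schedule} is a measurable function $p:(0,\infty)\to\Delta$. Given a schedule, let $N_a(\tau)$, $X_c(\tau)$, $\Gamma_c(\tau)$ and $E(\tau)$ be the integrals over $(0,\tau)$ of $p_a$, $\rho_c(p)$, $\gamma_c(p)$ and $e(p)$, respectively. Thus $\tau\le X_c(\tau)\le13\tau$. Let $\tau_c$ be the inverse function of $X_c$, and put $G_c(t)=\Gamma_c(\tau_c(t))$. Define the \emph{gain} and the \emph{penalty} at scale $t$ by
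\[
G(t)=\begin{cases}G_1(t)+G_2(t)+G_3(t),&d=4,\\ G_1(t)+G_2(t)+LG_3(t/L),&d=3,\end{cases}
\qquad P(t)=\sum_{c<d}E(\tau_c(t)).
\]

\begin{lemma}\label{lem:good}
There are a schedule and a constant $\eta>0$ such that, for all $t,\tau>0$ and all $a$ and $c$,
\[
G(t)\ge\frac{\delta t}{40}\qquad\text{and}\qquad18(1+\delta)N_a(\tau)-X_c(\tau)\ge\eta\tau.
\]
\end{lemma}

\begin{proof}
Let $R=2^{\delta/3}$ and $\epsilon=R-1$. Then $\epsilon>\delta/5$ and $R^3<1+\delta$.

The schedule runs in stages $k\in\Z$. Let $c\equiv k\pmod 3$. In the first half of stage $k$ we use only the type $\tm_c$, while $N_{\tm_c}$ grows from $R^{k-3}$ to $R^k$. In the second half we do the same with $\tp_c$. The stage begins at time $\alpha_k$ and its first half ends at time $\beta_k$, where
\[
\alpha_k=2(R^{k-1}+R^{k-2}+R^{k-3}),\qquad\beta_k=\alpha_k+R^k-R^{k-3}.
\]
The schedule is invariant under $\tau\mapsto R^3\tau$, and hence under $\tau\mapsto L\tau$. So $G=G_1+G_2+G_3$ for both values of $d$.

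During stage $k$ all the $N_a$ lie in $[R^{k-3},R^k]$. Therefore $\tau\le6R^k$, and all three functions $X_c$ lie in $[18R^{k-3},18R^k]$. The second inequality of the lemma follows, because $R^3<1+\delta$.

Again let $c\equiv k$, and note that $\Gamma_c=N_{\tp_{c-1}}-N_{\tp_c}$. On $[\alpha_k,\beta_k]$ we have
\[
\Gamma_c=R^{k-1}-R^{k-3}\ge2\epsilon R^{k-3}\ge2\epsilon R^{-3}X_c/18.
\]
On $[\beta_k,\alpha_{k+3}]$ we have
\[
\Gamma_c\ge R^{k-1}-R^k=-\epsilon R^{k-1}\ge-\epsilon R^2X_c/18.
\]
The function $X_c$ maps the latter interval onto $Z_k=12R^k+[\beta_k,\alpha_{k+3}]$. The interval $Z_k$ lies strictly to the left of $Z_{k+1}$, because
\[
\alpha_{k+3}-\beta_{k+1}\le3(R^{k+2}-R^{k-1})\le9\epsilon R^{k+1}<12(R^{k+1}-R^k).
\]
So any $t>0$ lies in at most one $Z_k$, and the first estimate for $\Gamma_c$ applies at $\tau_c(t)$ for at least two values of $c$. Consequently
\[
G(t)\ge(4R^{-3}-R^2)\,\epsilon t/18\ge\epsilon t/8\ge\delta t/40.\qedhere
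\]
\end{proof}

\begin{lemma}\label{lem:all}
Every schedule satisfies
\[
\liminf_{t\to\infty}\frac{\kappa G(t)-P(t)}{t}\le120\kappa\delta^2.
\]
If $d=4$, then $\kappa G(t)-P(t)\le120\kappa\delta^2t$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $d=4$. Denote by $\tau_-$ and $\tau_+$ the least and the greatest of the numbers $\tau_c(t)$. Then $\tau_+\le t$ and $E(\tau_+)\le P(t)$. By \eqref{eq:nu},
\[
|3\tau_c(t)-t|\le10\int_0^{\tau_+}\nu\le30\delta t+10P(t),
\]
so $\tau_+-\tau_-\le20\delta t+7P(t)$. Since $\sum_c\Gamma_c(\tau_-)=0$,
\[
G(t)\le2\int_{\tau_-}^{\tau_+}\nu\le6\delta(\tau_+-\tau_-)+2P(t)\le120\delta^2t+3P(t).
\]
This proves the claim, as $3\kappa<1$.

Let $d=3$. We average over scales, as is usual for carpets and sponges \cite{KP}. Below, $O(1)$ is bounded as $Y\to\infty$. If $\phi$ is bounded and $\Phi(\tau)=\int_0^\tau\phi$, then the substitution $t=X_c(\tau)$ and an integration by parts give
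\begin{equation}\label{eq:parts}
\int_1^Y\Phi(\tau_c(t))\,\frac{dt}{t^2}=\int_1^Y\frac{\phi(\tau)}{X_c(\tau)}\,d\tau+O(1).
\end{equation}
The boundary terms and the change of limits cost $O(1)$ because $\tau\le X_c\le13\tau$. Replacing $\Phi(\tau_c(t))$ by $L\Phi(\tau_c(t/L))$ changes the left side only by $O(1)$.

Put $\bar\nu(\tau)=\frac1\tau\int_0^\tau\nu$. By \eqref{eq:nu} we have $|1/X_c-1/(3\tau)|\le4\bar\nu/\tau$. Using $\sum_c\gamma_c=0$,
\[
\int_1^YG(t)\,\frac{dt}{t^2}=\int_1^Y\sum_c\gamma_c\Big(\frac1{X_c}-\frac1{3\tau}\Big)d\tau+O(1)\le8\int_1^Y\nu\bar\nu\,\frac{d\tau}\tau+O(1).
\]
Now $\nu\bar\nu\le3\delta\bar\nu+e\le9\delta^2+E/\tau+e$, and $\int_1^YE\,d\tau/\tau^2=\int_1^Ye\,d\tau/\tau+O(1)$. Therefore
\[
\int_1^YG(t)\,\frac{dt}{t^2}\le72\delta^2\log Y+16\int_1^Ye\,\frac{d\tau}\tau+O(1).
\]
On the other hand, \eqref{eq:parts} gives
\[
\int_1^YP(t)\,\frac{dt}{t^2}\ge\frac1{13}\int_1^Ye\,\frac{d\tau}\tau-O(1).
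\]
As $16\kappa<1/13$, we get $\int_1^Y(\kappa G-P)\,dt/t^2\le72\kappa\delta^2\log Y+O(1)$, and the claim follows.
\end{proof}

We now construct the repeller. Let $B\ge2$ be an integer, to be chosen later, and put $b=B^7$ and $Q=1/(\kappa\delta)$. Define the integers
\[
\chi_c(a)=Q\rho_c(a),\qquad\theta_c(a)=\kappa Q\big(\rho_c(a)+\gamma_c(a)\big),\qquad m=18(1+\delta)Q.
\]
Note that $0\le\theta_c(a)\le\chi_c(a)\le13Q$ and $m\le19Q$.

A letter of $I$ other than the star consists of a type $a$ and an arbitrary choice of the following digits from $\{0,\dots,B-1\}$:
\begin{itemize}
\item for each $c<d$, \emph{prompt} digits $\xi_{c,r}$, where $1\le r\le\theta_c(a)$;
\item for each $c<d$, \emph{deferred} digits $\xi'_{c,r}$, where $1\le r\le m$;
\item if $d=3$, a further $L\theta_3(a)$ \emph{private} digits.
\end{itemize}
The star is one additional letter, of type $1$ and with all digits zero. Each letter has at most $100Q$ digits that are not private.

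For a letter $i$ of type $a$ put
\[
A_i=\diag\big(b^{-\chi_c(a)}\big)_{c<d},\qquad\lambda_i=b^{-L\chi_3(a)}.
\]
Then $\sum_i\lambda_i\le12B^{100Q-6LQ}<1$. So we can choose vertical maps $g_i(z)=\lambda_iz+t_i$ as in Lemma \ref{lem:bump}.

Until the end of the proof of Proposition \ref{prop:lower}, the functions $N_a$, $X_c$ and so on refer to the schedule of Lemma \ref{lem:good}. Define a sequence of types $(a_n)$ as follows. On $H_k$, use the types of the letters of $\bh_k$. For $n\in F$, let $a_n$ be the type that the schedule uses at time $Qn$. The schedule switches $O(\log j)$ times between $Q$ and $Qj$, and $F$ has density one. Hence
\begin{equation}\label{eq:follow}
Q\,\#\{n\le j\mid a_n=a\}=N_a(Qj)+o(j).
\end{equation}
Let $\Omega$ be the set of sequences in $\Omega_0$ whose types are $(a_n)$. For $j\in F$ define the \emph{delay}
\begin{equation}\label{eq:delay}
D_c(j)=m\,\#\{n\in F\mid n<j,\ a_n=a_j\}-\sum_{n<j}\chi_c(a_n).
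\end{equation}
By \eqref{eq:follow} and Lemma \ref{lem:good}, $D_c(j)\ge\eta j$ for all large $j$.

For a letter $i$ of type $a\in\{1,\dots,6\}$, define vectors $V_0(i)$ and $V_j(i)$ in $\R^{d-1}$ by
\[
V_0(i)_c=\sum_r\xi_{c,r}b^{-r},\qquad V_j(i)_c=B^ab^{-D_c(j)}\sum_r\xi'_{c,r}b^{-r}.
\]
Finally, put
\[
V(\bi)=V_0(i_1)+\sum_{j\in F}\one_{C_j}(\bi)V_j(i_1).
\]
The $j$-th term has size $O(b^{-\eta j})$ and depends on $\ell_j=o(j)$ letters. So, for each fixed first letter, the extensions of these terms given by Lemma \ref{lem:bump} are summable in every $C^r$ norm. By Lemma \ref{lem:skew} we obtain a diagonal $C^\infty$ Cantor repeller $\Lambda$, with the projection \eqref{eq:pi}.

It is convenient to read \eqref{eq:pi} in the following way. A horizontal coordinate is a sum of digits multiplied by weights $B^ab^{-t}$. We say that such a digit is written in \emph{slot} $t$ of \emph{channel} $a\in\{0,\dots,6\}$. Consider a letter of type $a$, and let $y$ be the sum of $\chi_c$ over the types of the preceding letters. The prompt digits of this letter go to channel $0$, in the slots $y+r$. If its position certifies a time $j$, then its deferred digits go to channel $a$, in the slots $y+D_c(j)+r$. Otherwise they are not written.

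More generally, let $S$ be any set of positions of $\bi$ that show a time. Denote by $\pi_S(\bi)$ the point obtained by the same rule, with $S$ in place of the set of certifying positions. Let $Y(j_0)$ be the set of all points $\pi_S(\bi)$ for which the positions in $S$ show times at most $j_0$. Put
\[
s_0=6(d-1)+3\kappa.
\]

\begin{proposition}\label{prop:lower}
The set $\pi(\Omega)$ is a translate of $\pi_F(\Omega)$, and
\[
\dimh\pi_F(\Omega)\ge\frac17\Big(s_0+\frac{\kappa\delta}{40}\Big).
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:clock}, for each of the maps $\pi$ and $\pi_F$, the letters in the headers add a horizontal vector that does not depend on $\bi\in\Omega$. This proves the first claim, and we subtract this vector. Choose the digits at the positions in $F$ independently and uniformly. We estimate the probability that the resulting point lies in a given ball of radius $b^{-t}$, where $t\in\N$.

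Fix $c<d$. No two prompt digits share a slot, since $\theta_c\le\chi_c$. By \eqref{eq:delay}, the $n$-th letter of type $a$ on $F$ writes its deferred digits in the slots $m(n-1)+1,\dots,mn$ of channel $a$. So each positive slot of the channels $1,\dots,6$ receives exactly one digit, and the digits written form the base $B$ expansion of the coordinate.

The part of this expansion in the slots up to $t$ is a multiple of $b^{-t}$. It lies within $b^{-t}$ of the coordinate, and it determines the digits in those slots. The ball therefore leaves a bounded number of possibilities for these digits. Among them are $6t$ deferred digits. By \eqref{eq:follow}, the number of prompt digits among them is
\[
\kappa(X_c+\Gamma_c)(\tau_c(t))+o(t)=\kappa(t+G_c(t))+o(t).
\]

If $d=3$, we also use the vertical coordinate. For fixed $n$, the distinct intervals $g_{\bi|_n}[0,1]$ with $\bi\in\Omega$ are disjoint and of equal length. Take the largest $n$ for which this length is at least $b^{-t}$. Then $Qn=\tau_3(t/L)+o(t)$, and the ball leaves a bounded number of possibilities for $\bi|_n$. This word contains $\kappa(t+LG_3(t/L))+o(t)$ random private digits.

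In both cases the ball determines $s_0t+\kappa G(t)+o(t)$ independent digits, up to a bounded number of choices. Its probability is thus at most $B^{-s_0t-\kappa G(t)+o(t)}$. Its radius is $B^{-7t}$, so Lemma \ref{lem:good} and the mass distribution principle finish the proof.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $j_0$,
\[
\dimh Y(j_0)\le\frac17\Big(s_0+120\kappa\delta^2+\frac{100}L+\frac{62}{\log_2B}\Big).
\]
If $d=4$, the same bound holds for $\dimb Y(j_0)$.
\end{proposition}

\begin{proof}
Let $D_0$ be an upper bound for $|D_c(j)|+m$ over $j\le j_0$, and fix $W\in\N$. Implied constants in this proof may depend on $B,L,j_0$ and $W$, but not on the point or the scale.

The \emph{pattern} of a pair $(\bi,S)$ records, for each position, the type of the letter, whether the letter is a star, and whether the position is in $S$. There are at most $24$ possibilities for each entry. The pattern determines the times shown on $S$, and hence the slot and channel of every digit.

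The pattern also defines a schedule. Cut $\N$ into windows of $W$ consecutive positions. On the interval $(QW(k-1),QWk]$, let $p$ be the frequency vector of the types in the $k$-th window. In this proof $X_c$, $G$, $P$ and so on refer to this schedule. If $W$ divides $n$, then the sums of $\chi_c$ and of $\theta_c$ over the first $n$ letters are exactly $X_c(Qn)$ and $\kappa(X_c+\Gamma_c)(Qn)$.

Fix $t\in\N$. Everything below depends only on the first $t+O(1)$ entries of the pattern. We fix these entries and count the balls of radius $b^{-t}$ needed to cover the corresponding points.

Let $c<d$, and let $n_c$ be the least multiple of $W$ with $X_c(Qn_c)\ge t$. Thus $Qn_c=\tau_c(t)+O(1)\le t+O(1)$. The letters after position $n_c$ contribute $O(b^{-t})$ to the coordinate $c$. The first $n_c$ letters have $\kappa(t+G_c(t))+O(1)$ prompt digits for this coordinate.

Now consider their deferred digits. If $k\ge1$ digits are written in the same slot and channel, their sum takes at most $kB\le2^kB$ values. So the total contribution of the deferred digits takes at most $2^{mn_c}B^{K_c}$ values, where $K_c$ is the number of pairs (slot, channel) that they occupy. Here $mn_c\le19t+O(1)$.

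A window with frequency vector $p$ writes at most $mWp_a$ digits in channel $a$. Since the delays are bounded, these digits lie in an interval of at most $QW\rho_c(p)+2D_0$ slots. By \eqref{eq:waste}, the window occupies at most
\[
QW\big(6\rho_c(p)-e(p)\big)+12D_0
\]
pairs. Summing over the windows,
\[
K_c\le6t-E(\tau_c(t))+12D_0t/W+O(1).
\]

The vertical coordinate is determined up to $b^{-t}$ by the first $n$ letters, where $n$ is the least multiple of $W$ with $LX_3(Qn)\ge t$. As $Qn\le t/L+O(1)$, these letters have at most $100t/L+O(1)$ digits that are not private. If $d=3$, they also have $\kappa(t+LG_3(t/L))+O(1)$ private digits.

Multiplying these counts, we cover the points with the given initial pattern by
\begin{equation}\label{eq:count}
O\Big(2^{57t}\,B^{\,s_0t+\kappa G(t)-P(t)+(100/L+36D_0/W)t}\Big)
\end{equation}
balls of radius $b^{-t}$. There are $O(2^{5t})$ initial patterns. Let $s_W$ be the bound in the proposition plus $36D_0/(7W)$. If $d=4$, then Lemma \ref{lem:all} and \eqref{eq:count} give $\dimb Y(j_0)\le s_W$.

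If $d=3$, fix $\epsilon>0$. Let $\mathcal B_t$ be the collection of the balls from \eqref{eq:count} for those initial patterns that satisfy
\[
\kappa G(t)-P(t)\le(120\kappa\delta^2+\epsilon)t.
\]
Then $\#\mathcal B_t=O(b^{(s_W+\epsilon)t})$. The functions $G$ and $P$ are Lipschitz, so by Lemma \ref{lem:all} each point of $Y(j_0)$ is covered by $\mathcal B_t$ for infinitely many integers $t$. As $\sum_t\#\mathcal B_t\,b^{-(s_W+2\epsilon)t}<\infty$, we get $\dimh Y(j_0)\le s_W+2\epsilon$.

Let $\epsilon\to0$ and $W\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
We have $120\kappa\delta^2=0.012\kappa\delta$ and $\kappa\delta/40=0.025\kappa\delta$. Choose $L$ and $B$ so large that $100/L+62/\log_2B\le0.01\kappa\delta$, and put
\[
s=(s_0+0.022\kappa\delta)/7.
\]
By Proposition \ref{prop:lower}, $\dimh\Lambda>s$. For any hole $U$, Lemma \ref{lem:clock} gives $\Lambda_U\subset\Lambda_\bq\subset Y(j_0)$ for some $\bq$ and $j_0$. Now apply Proposition \ref{prop:upper}.
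\end{proof}

\section{The case of finite smoothness (Theorem \ref{thm:finite})}\label{sec:finite}

In Section \ref{sec:smooth}, a term of size exponentially small in $j$ could depend on only $o(j)$ letters. For finite $r$ it may depend on a large multiple of $j$ letters, provided that they are read from a weakly contracted coordinate. We use this to make a letter write its digits only if the clock keeps running for a long time afterwards.

Choose $0<\alpha<\frac14$ and then integers $M\ge1$ and $b\ge4$ such that
\[
\frac{\log2}{\log(1/\alpha)}<\frac\epsilon4,\qquad\frac{2(d-2)}M<\frac\epsilon4,\qquad\frac{\log4}{\log b}<\frac\epsilon4,\qquad b>\alpha^{-2rM}.
\]
The alphabet $I$ consists of the star and the vectors in $\{0,\dots,b^2-1\}^{d-2}$. Write $\xi(i)$ for the vector of the letter $i$, with $\xi(*)=0$. Choose $0<\lambda<\min\{\frac14,1/\#I\}$ with $\log\#I/\log(1/\lambda)<\epsilon/4$.

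We use coordinates $(x,y,z)\in\R^{d-2}\times\R\times\R$. On $y$ act two similarities of ratio $\alpha$, one for the star and one for all the other letters. On $z$ act similarities of ratio $\lambda$, one for each letter. Both systems are chosen as in Lemma \ref{lem:bump}. Together they give the maps $g_i$ of Lemma \ref{lem:skew}. On $x$ we take $A_i=b^{-1}\mathrm{Id}$.

For $j\in F$, let $F(j)$ consist of the $Mj$ smallest elements of $F\cap[j,\infty)$. Let $C'_j$ be the set of sequences whose position $j'-j+1$ shows the time $j'$ for every $j'\in F(j)$. Since $F$ has density one, for large $j$ membership of $C'_j$ depends only on which of the first $2Mj$ letters are stars. Put
\[
V(\bi)=\sum_{j\in F}\one_{C_j}(\bi)\,\one_{C'_j}(\bi)\,b^{-j-1}\xi(i_1).
\]
Fix the first letter. By Lemma \ref{lem:bump}, extend $\one_{C_j}$ to a function of $z$ and $\one_{C'_j}$ to a function of $y$. The $j$-th term then has $C^r$ norm
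\[
O\big(b^{-j}\lambda^{-r\ell_j}\alpha^{-2rMj}\big).
\]
This is summable, because $b>\alpha^{-2rM}$ and $\ell_j=o(j)$. So Lemma \ref{lem:skew} gives a diagonal $C^r$ Cantor repeller $\Lambda$, with the same matrix for all the maps.

Call a position $n$ of $\bi$ \emph{active}, with time $j$, if $\sigma^{n-1}\bi\in C_j\cap C'_j$. Such a position contributes $b^{-n-j}\xi(i_n)$ to the $x$-coordinate. The other positions contribute nothing.

\begin{lemma}\label{lem:sparse}
For every word $\bq$ there is a constant $C$ such that each $\bi\in\Sigma_\bq$ has at most $n/M+C$ active positions in $[1,n]$, for all $n$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clock}, the times of the active positions are at most some $j_0$. For $k\in\Z$, let $S_k$ be the set of positions $n'$ that show the time $n'-k$. These sets are pairwise disjoint, and each active position lies in one of them.

Suppose that $S_k$ contains an active position in $[1,n]$, and let $j\le j_0$ be the time of the last one. The positions in $S_k$ show distinct times, increasing with the position. So $S_k$ has at most $j$ active positions in $[1,n]$. On the other hand, by the definition of $C'_j$, it contains $k+F(j)$. This is a set of $Mj$ positions in $[1,n+C']$, where $C'$ depends only on $j_0$ and $M$. Summing over $k$, there are at most $(n+C')/M$ active positions in $[1,n]$.
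\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $\bi\in\Omega_0$. By Lemma \ref{lem:clock}, each position $j\in F$ is active with time $j$, and the headers contribute a fixed vector $x_0$. So the $x$-coordinate of $\pi(\bi)$ is
\[
x_0+\sum_{j\in F}\xi(i_j)\,b^{-2j}.
\]
The digit vectors $\xi(i_j)$ are arbitrary and $F$ has density one. By the mass distribution principle these points form a set of Hausdorff dimension $d-2$. Hence $\dimh\Lambda\ge d-2$.

Now let $\bi\in\Sigma_\bq$. Up to $O(b^{-n})$, the $x$-coordinate of $\pi(\bi)$ is determined by the stars among the first $n+O(1)$ letters, the set of active positions in $[1,n]$, and the letters at those positions. By Lemma \ref{lem:sparse} there are $O(4^nb^{2(d-2)n/M})$ possibilities. So the projection of $\Lambda_\bq$ to the $x$-coordinate has upper box dimension less than $\epsilon/2$. The coordinates $y$ and $z$ lie in Cantor sets of box dimension less than $\epsilon/4$ each. Hence $\dimb\Lambda_\bq<\epsilon$.
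\end{proof}

\section{The case of affine maps (Theorems \ref{thm:countable} and \ref{thm:commuting})}\label{sec:affine}

With countably many maps, the time can be stored in the index of the map, and no perturbation is needed.

\begin{proof}[Proof of Theorem \ref{thm:countable}]
Take the construction of Section \ref{sec:smooth} with $d=3$, and with $L$, $B$ and $s$ as in the proof of Theorem \ref{thm:smooth}. A \emph{block} is the restriction of a sequence in $\Omega$ to $F_k\cup H_k$, for some $k$. To the letter $i$ of a block at a position $j\in F_k$ we associate the affine map
\[
(x,z)\mapsto\big(A_ix+V_0(i)+V_j(i),\ g_i(z)\big).
\]
To a letter at a position in $H_k$ we associate the same map without the term $V_j(i)$. The map of a block is the composition of the maps of its letters.

These maps are affine, with invertible diagonal linear parts of norm less than $\frac12$. The vectors $V_j(i)$ are uniformly bounded, so some box $[-C,C]^2\times[0,1]$ is mapped into itself by all of them. A block determines $k$ through the place of its first star, so no block is a prefix of another. Hence the images of the box are pairwise disjoint.

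The limit set $X$ consists of the points $\pi_S(\bi)$, where $\bi$ is an infinite concatenation of blocks and $S$ is the set of its positions that come from $F$. Indeed, a position that comes from $j\in F$ shows the time $j$. Thus $X\supset\pi_F(\Omega)$, and $\dimh X>s$ by Proposition \ref{prop:lower}. The attractor of a finite subfamily lies in some $Y(j_0)$, so its dimension is at most $s$ by Proposition \ref{prop:upper}.
\end{proof}

For finitely many maps with commuting linear parts, a forbidden word can be removed by rearranging letters, and the errors so made form a set of small dimension.

\begin{proof}[Proof of Theorem \ref{thm:commuting}]
Write $f_i=A_i+v_i$, and take $0<\alpha<1$ with $\|A_i\|\le\alpha$ for all $i$. Put $\ell=\lfloor q/2\rfloor\ge5$.

Let $u$ be a subword of $\bq$ of length $\ell$. No letter occurs in $u$ more than $\ell-2$ times, since otherwise $\bq$ would contain a constant run of length at least $(\ell-1)/2>q/10$. Hence $u$ has at least $\binom\ell2$ distinct rearrangements. The word $\bq$ has at most $\ell+2<\binom\ell2$ subwords of length $\ell$. So we can choose a rearrangement $u'$ of $u$ that is not a subword of $\bq$. For all other words $u\in I^\ell$ put $u'=u$. In both cases $A_{u'}=A_u$, because the matrices commute.

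Cut $\bi\in\Sigma$ into words $u_1,u_2,\ldots$ of length $\ell$, and put $\bi'=u_1'u_2'\ldots$. An occurrence of $\bq$ in $\bi'$ would contain one of the words $u'_n$. So $\bi'\in\Sigma_\bq$. Furthermore,
\[
\pi(\bi)-\pi(\bi')=\sum_{n\ge1}A_{u_1}\cdots A_{u_{n-1}}\big(f_{u_n}(0)-f_{u'_n}(0)\big).
\]
This point lies in the attractor $K$ of the maps $x\mapsto A_ux+f_u(0)-f_{u'}(0)$, where $u\in I^\ell$. Thus $\Lambda\subset\Lambda_\bq+K$.

There are at most $(\ell+1)^{\#I}$ distinct matrices $A_u$, and $u'\ne u$ for at most $q$ words. So $K$ is generated by at most $(\ell+1)^{\#I}+q$ distinct maps, each with Lipschitz constant at most $\alpha^\ell$. It follows that
\[
\dimh\Lambda-\dimh\Lambda_\bq\le\dimb K\le\frac{\log\big((\ell+1)^{\#I}+q\big)}{\ell\log(1/\alpha)}\le C\,\frac{\log q}q.
\]
For the last claim of the theorem, take longer and longer words $\bq$ in which two letters alternate.
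\end{proof}

\end{document}
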